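\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{udefn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand\thepart{\Roman{part}}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bM}{\mathbb M}
\newcommand{\bT}{\mathbb T}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\op}{\mathrm{op}}
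\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\fat}[2]{{#1}_{/\!/{#2}}}
\newcommand{\neat}[2]{{#1}_{/\!/^{\star}{#2}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator*{\colim}{colim}

\title{Weighted limits as internal limits: Comparison across bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moser, Rasekh and Rovelli proved that weighted limits in an $(\infty,n)$-category are the terminal objects of an internal category of cones. We extend this to $\infty$-categories enriched in an arbitrary monoidal $\infty$-category, by forming the cones in an $\infty$-topos attached to the base. For a distributive cartesian base, we show that the comparison holds inside the base itself if and only if the base is extensive. This includes the case $n=\infty$.
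\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In an ordinary category, every weighted limit is a conical limit indexed by a category of elements, and hence a terminal cone. Both statements fail for enriched categories, already for $2$-categories. They can sometimes be restored by turning the enriched categories into internal ones.

For $2$-categories this goes back to Verity \cite{Ver} and Grandis--Par\'e \cite{GP}; see also clingman--Moser \cite{cM}. Moser--Sarazola--Verdugo \cite{MSV} treat ordinary categories enriched in an extensive cartesian closed category. In the homotopical setting, after results in low dimensions \cite{RV,Rov,GHL}, Moser--Rasekh--Rovelli \cite[Theorem 7.5.7]{MRR2} proved the comparison for the base $\Cat_{(\infty,n-1)}$, for all weights and all finite $n$. In all these results the base is cartesian, and its projections supply the source and target maps of the internal categories. Enrichment in spectra, in chain complexes, or over the Gray tensor product is therefore excluded.

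In this paper we prove the comparison for every monoidal base. We also determine the distributive cartesian bases for which it holds in its original form.

\subsection*{The two definitions}

Let $F\colon\cJ\to\cC$ be a functor of $\infty$-categories enriched in a monoidal $\infty$-category $\cV$, and let $W$ be a weight on $\cJ$.

\begin{udefn}[Enriched approach]
A cone $\lambda\colon W\to\cC(\ell,F-)$ is a limit cone if, for all $v\in\cV$ and $c\in\cC$, it induces an equivalence
\[\Map_\cV(v,\cC(c,\ell))\simeq\Map_{[\cJ,\cV]}(v\otimes W,\cC(c,F-)).\]
\end{udefn}

The second definition is that of \cite{MRR1,MRR2}, read in an arbitrary ambient $\infty$-category. It concerns a diagram $f\colon A\to C$ in an internal category, and it involves no weight.

\begin{udefn}[Internal approach]
An object $e$ of the internal category of cones $\fat Cf$ is a limit of $f$ if it is terminal, that is, if $\fat{(\fat Cf)}{e}\to\fat Cf$ is an equivalence.
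\end{udefn}

\subsection*{The monoidal case}

Over a cartesian base, summing over objects turns an enriched category $\cC$ and a weight $W$ into simplicial objects $\Int\cC$ and $\Int W$. Our main result, Theorem~\ref{thm:monoidal}, says that any base can be replaced by a cartesian one without changing cones or limits.

\begin{thmA}
For every monoidal $\infty$-category $\cV$ there are a presheaf $\infty$-topos $\cE_\cV$ and a lax monoidal functor $\Phi\colon\cV\to(\cE_\cV,\times)$ with the following property. Let $F\colon\cJ\to\cC$ be a $\cV$-functor with $\cJ$ nonempty, let $W$ be any weight on $\cJ$, and consider the internal functor
\[f\colon\Int\Phi W\to\Int\Phi\cJ\to\Int\Phi\cC=C.\]
Then the $W$-weighted cones over $F$ are the objects of $\fat Cf$, and a cone is a limit cone if and only if it is terminal in $\fat Cf$.
\end{thmA}

The base need not be symmetric or closed, and it need not have any limits or colimits. To our knowledge the statement is new even for ordinary categories enriched in abelian groups.

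The limit of the empty diagram is also an internal limit, indexed by a different shape (Corollary~\ref{cor:empty}). This change of shape cannot be avoided. For a certain three-element monoidal poset, no lax monoidal functor to a cartesian base preserves and reflects all weighted limits (Theorem~\ref{thm:noempty}).

\subsection*{The cartesian case}

For a cartesian base $\cE$ one can ask for a comparison with categories internal to $\cE$ itself, as in \cite{MSV,MRR2}. Theorems~\ref{thm:extensive} and~\ref{thm:converse} give the exact condition.

\begin{thmB}
Let $\cE$ be an $\infty$-category with finite limits and small coproducts, in which finite products distribute over coproducts. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cE$ is extensive;
\item for every $\cE$-functor $F\colon\cJ\to\cC$ between $\cE$-categories with sets of objects and every weight $W$, the simplicial object $\Int\cC$ is an internal category, and a $W$-weighted cone over $F$ is a limit cone if and only if it defines an internal limit of $\Int W\to\Int\cC$.
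\end{enumerate}
\end{thmB}

The implication (i)$\Rightarrow$(ii) contains the comparison of limits in \cite{MSV} and the model-independent form of \cite[Theorem 7.5.7]{MRR2}, and it extends the latter to $n=\infty$. Its proof identifies the whole fibration of internal cones with the enriched presheaf of weighted cones (Theorem~\ref{thm:cones}). This gives the homotopy-invariant form of the map expected in \cite[Remark 7.5.4]{MRR2}.

\subsection*{The main construction}

The topos $\cE_\cV$ consists of presheaves on an $\infty$-category of lists $(v_1,\dots,v_k)$ of objects of $\cV$. A map from such a list to a single object $u$ is a word $y_{i_1}\cdots y_{i_r}$ together with a map $v_{i_1}\otimes\dots\otimes v_{i_r}\to u$. Letters may be repeated or omitted, so concatenation of lists is a cartesian product.

This construction adds many nonlinear maps, and one might expect it to add nonlinear cones. However, naturality forces the word underlying a cone to satisfy
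\[p(\mathbf y,xt)=p(\mathbf y,x)\,t\]
in a free monoid. The only solutions are $p=\omega(\mathbf y)\,x$, and these give back the $\cV$-enriched cones. The argument is a noncommutative relative of the fact that a homogeneous polynomial law of degree one is linear \cite{Rob}.

\subsection*{Notations and prerequisites}

We use the language of \cite{HTT,HA} and enlarge the universe when needed. We write
\begin{itemize}[leftmargin=0.6cm]
\item $1$ and $\emptyset$ for terminal and initial objects, and $\cP(-)$ for presheaves of spaces;
\item $s\cE$ for the simplicial objects of $\cE$, among which $\cE$ sits as the constant ones;
\item $\hE$ for the presheaves on $\cE$ in a larger universe, and regard $\cE$ as a full subcategory of $\hE$;
\item $[k]\star[m]=[k+1+m]$ for the join of ordinals.
\end{itemize}
Simplicial sets are regarded as objects of $s\hE$ by taking constant presheaves. All results have duals for colimits.

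\part{Enriched and internal limits}

\section{Enriched approach to limits}

In this section, we recall weighted limits, over cartesian bases in \S\ref{sec:cartdef} and over monoidal bases in \S\ref{sec:mondef}. Enriched categories are those of Gepner--Haugseng \cite{GH}, with no completeness condition. Weights are the enriched copresheaves of \cite{Hin,Ber}, in the form given in \cite[\S4]{Ber}.

For a space $X$, let $\Delta_X^\op\to\Delta^\op$ be the left fibration classified by $[m]\mapsto X^{m+1}$. Its objects are tuples $\mathbf x=(x_0,\dots,x_m)$.

\subsection{Cartesian bases}\label{sec:cartdef}

Let $\cE$ be an $\infty$-category with finite products.

\begin{defn}\label{def:cart}
An \textbf{$\cE$-category} with space of objects $X$ is a functor $\cC\colon\Delta_X^\op\to\cE$ such that the maps $\cC(\mathbf x)\to\prod_{i=1}^m\cC(x_{i-1},x_i)$ are equivalences for all $m\geq0$. If $\cJ$ has space of objects $Y$, an \textbf{$\cE$-functor} $F\colon\cJ\to\cC$ is a map $F\colon Y\to X$ together with a natural transformation $\cJ\to F^*\cC$.

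A \textbf{weight} on $\cJ$ is a map $W\to\cJ$ in $\Fun(\Delta_Y^\op,\cE)$ such that the maps $W(\mathbf j)\to W(j_0)\times\cJ(\mathbf j)$ are equivalences. Using $j_m$ in place of $j_0$ defines \textbf{presheaves}. The weights span a full subcategory $[\cJ,\cE]$ of $\Fun(\Delta_Y^\op,\cE)_{/\cJ}$.
\end{defn}

If $T\in\cE$ and $W$ is a weight, then so is $T\times W$. For weights $W,G$ we define $\Hom_\cJ(W,G)\in\hE$ by $T\mapsto\Map_{[\cJ,\cE]}(T\times W,G)$.

\begin{constr}
Let $F\colon\cJ\to\cC$ be an $\cE$-functor and $\mathbf c=(c_0,\dots,c_k)\in\Delta_X^\op$. The formula
\begin{equation}\label{eq:homweight}
\cC(\mathbf c,F-)(\mathbf j)=\cC(\mathbf c,F\mathbf j)\times_{\cC(F\mathbf j)}\cJ(\mathbf j)
\end{equation}
defines a weight, functorially in $\mathbf c$. The pullback exists because it is the base change of a product projection. This weight has a natural map to $\cC(\mathbf c)\times\cJ$, and $\cC(\mathbf c,F-)\simeq\cC(\mathbf c)\times\cC(c_k,F-)$. Composition is the map
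\[\mu\colon\cC(c,\ell)\times\cC(\ell,F-)\xleftarrow{\ \simeq\ }\cC(c,\ell,F-)\longrightarrow\cC(c,F-).\]
\end{constr}

\begin{defn}\label{def:cartlimit}
A \textbf{$W$-weighted cone} over $F$ with summit $\ell$ is a map of weights $\lambda\colon W\to\cC(\ell,F-)$. It is a \textbf{limit cone} if, for every $c\in X$, the map
\[\lambda_c^*\colon\cC(c,\ell)\to\Hom_\cJ(W,\cC(c,F-)),\qquad g\mapsto\mu\circ(g\times\lambda),\]
is an equivalence in $\hE$.
\end{defn}

\begin{constr}\label{constr:conepresheaf}
The \textbf{presheaf of weighted cones} $\Cone^W_F\colon\Delta_X^\op\to\hE$ is
\[\Cone^W_F(\mathbf c)=\cC(\mathbf c)\times_{\Hom_\cJ(W,\,\cC(\mathbf c)\times\cJ)}\Hom_\cJ(W,\cC(\mathbf c,F-)).\]
The weight $\cC(\mathbf c,F-)$ is the product in $[\cJ,\cE]$ of $\cC(\mathbf c)\times\cJ$ and $\cC(c_k,F-)$. Hence
\[\Cone^W_F(\mathbf c)\simeq\cC(\mathbf c)\times\Hom_\cJ(W,\cC(c_k,F-)),\]
so this is a presheaf on $\cC$ with values in $\hE$. By the definition of $\mu$, the map $\lambda_c^*$ is the composite
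\begin{equation}\label{eq:action}
\cC(c,\ell)\xleftarrow{\ \simeq\ }\Cone^W_F(c,\ell)\times_{\Cone^W_F(\ell)}\{\lambda\}\longrightarrow\Cone^W_F(c).
\end{equation}
\end{constr}

\subsection{Monoidal bases}\label{sec:mondef}

Let $\cV$ be a monoidal $\infty$-category, that is, a monoid object $[m]\mapsto\cV^m$ in $\Cat_\infty$. Let $\cV^\otimes\to\Delta^\op$ be the associated cocartesian fibration. Its objects are finite lists of objects of $\cV$.

\begin{defn}\label{def:mon}
A \textbf{$\cV$-category} is a functor $\cC\colon\Delta_X^\op\to\cV^\otimes$ over $\Delta^\op$ such that the maps $\cC(\mathbf x)\to\cC(x_{i-1},x_i)$ are cocartesian. A \textbf{$\cV$-functor} is a map $F\colon Y\to X$ together with a transformation $\cJ\to F^*\cC$ over $\Delta^\op$.

A \textbf{weight} on $\cJ$ is a map $W\to\cJ$ in $\Fun(\Delta_Y^\op,\cV^\otimes)$, lying over the face maps $d_0\colon[0]\star[m]\to[m]$ of $\Delta^\op$, such that the maps $W(\mathbf j)\to W(j_0)$ and $W(\mathbf j)\to\cJ(\mathbf j)$ are cocartesian. A map of weights is a map over $\cJ$ which lies over the identities of $[0]\star[m]$. We obtain an $\infty$-category $[\cJ,\cV]$.
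\end{defn}

For $v\in\cV$, putting $v$ in front of each list $W(\mathbf j)$ gives a functor $(v,W)$ lying over $[m]\mapsto[1]\star[m]$. The weight $v\otimes W$ is the target of the objectwise cocartesian map $(v,W)\to v\otimes W$ over $d_1$.

The pullback \eqref{eq:homweight} also exists in $\cV^\otimes$: it replaces the last $m$ entries of the list $\cC(\mathbf c,F\mathbf j)$ by $\cJ(\mathbf j)$. The face map $\cC(c,\ell,F-)\to\cC(c,F-)$ lies over $d_1$, so it factors through a map of weights
\[\mu\colon\cC(c,\ell)\otimes\cC(\ell,F-)\to\cC(c,F-).\]

\begin{defn}\label{def:monlimit}
A cone $\lambda\colon W\to\cC(\ell,F-)$ is a \textbf{limit cone} if, for all $v\in\cV$ and $c\in X$, the map
\[\lambda^*_{v,c}\colon\Map_\cV(v,\cC(c,\ell))\to\Map_{[\cJ,\cV]}(v\otimes W,\cC(c,F-)),\qquad g\mapsto\mu\circ(g\otimes\lambda),\]
is an equivalence.
\end{defn}

If $\cV$ is presentably monoidal, the target is represented by the object of enriched natural transformations, and this is the usual definition; see for example \cite{Hei}.

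\begin{rmk}\label{rmk:lax}
A lax monoidal functor from $\cV$ to a cartesian $\cE$ amounts to a functor $\Phi\colon\cV^\otimes\to\cE$ for which the maps $\Phi(v_1,\dots,v_m)\to\prod_i\Phi(v_i)$ are equivalences \cite[\S3.5]{GH}. Composing with $\Phi$ carries categories, functors, weights and cones over $\cV$ to those over $\cE$. When $\cV=\cE$, the same correspondence between algebras and monoids identifies the notions of this subsection with those of \S\ref{sec:cartdef}.
\end{rmk}

\section{Internal approach to limits}

In this section, $\cE$ has finite limits. We define internal limits by fat cones in \S\ref{sec:fat} and compute these cones by joins in \S\ref{sec:neat}.

\subsection{The fat constructions}\label{sec:fat}

An \textbf{internal category} is a simplicial object satisfying the Segal condition. A map $E\to D$ of simplicial objects is a \textbf{right} (resp.\ \textbf{left}) \textbf{fibration} if the maps $E_m\to D_m\times_{D_0}E_0$ given by the last (resp.\ first) vertex are equivalences. In that case $E$ is an internal category whenever $D$ is. A map between two right (resp.\ left) fibrations over $D$ is an equivalence as soon as it is one in degree $0$.

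We use two facts about Segal spaces:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The localization from simplicial spaces to Segal spaces preserves finite products \cite[Theorem 7.1]{Rez1}.
\item\label{S2} For an object $d$ of a Segal space $D$, the source map $D^{\Delta^1}\times_D\{d\}\to D$ is a right fibration, and the target map $\{d\}\times_DD^{\Delta^1}\to D$ is a left fibration \cite[\S3.3]{Ras1}.
\end{enumerate}

\begin{defn}
Let $D$ be an internal category in $\hE$. An \textbf{object} of $D$ is a map $d\colon1\to D_0$. Its \textbf{slice} is $\fat Dd=D^{\Delta^1}\times_D\{d\}$, and $d$ is \textbf{terminal} if $\fat Dd\to D$ is an equivalence.

Let $C$ be an internal category in $\cE$ and $f\colon A\to C$ a map in $s\cE$. The \textbf{cone construction} is
\[\fat Cf=C\times_{C^A}(C^A)^{\Delta^1}\times_{C^A}\{f\}\in s\hE,\]
where $C\to C^A$ is the diagonal. An \textbf{internal limit} of $f$ is a terminal object of $\fat Cf$.
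\end{defn}

If $\cE$ is complete and cartesian closed, these objects lie in $s\cE$. For $\cE=\Cat_{(\infty,n-1)}$ they are those of \cite[Proposition 3.1.6]{MRR2}.

\begin{lemma}\label{lem:rightfib}
The projections $\fat Dd\to D$ and $\fat Cf\to C$ are right fibrations.
\end{lemma}

\begin{proof}
The first claim is \ref{S2}, applied to $D(T)$ for each $T\in\cE$. By \ref{S1}, the objectwise Segal localization of $s\hE$ preserves finite products. Its local objects therefore form an exponential ideal, so $C^A$ is an internal category. Now $\fat Cf\to C$ is a pullback of $\fat{(C^A)}f\to C^A$.
\end{proof}

\begin{lemma}\label{lem:yoneda}
Let $E\to D$ be a right fibration of internal categories in $\hE$, and let $e$ be an object of $E$ over $d$. Then $e$ is terminal if and only if the \emph{Yoneda map}
\[e_*\colon D_1\times_{D_0}\{d\}\xleftarrow{\ \simeq\ }E_1\times_{E_0}\{e\}\xrightarrow{\mathrm{source}}E_0\]
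is an equivalence.
\end{lemma}

\begin{proof}
The second map is the degree $0$ part of the right fibration $\fat Ee\to E$.
\end{proof}

\subsection{The neat construction}\label{sec:neat}

The comparison below is Joyal's for quasi-categories (see \cite[\S4.2.1]{HTT}), and it appears in \cite[\S5]{MRR2} for double $(\infty,n-1)$-categories. We give a direct proof for all $\cE$. For $Z\in s\cE$, let $\Hom(A,Z)\in\hE$ be the presheaf $T\mapsto\Map_{s\cE}(T\times A,Z)$.

\begin{constr}
The \textbf{neat cone construction} $\neat Cf\in s\hE$ is given by
\[(\neat Cf)_k=C_k\times_{\Hom(A,\,C_k\times C)}\Hom(A,C_{[k]\star\bullet}),\]
where $C_k\to\Hom(A,C_k\times C)$ corresponds to $\id\times f$.

Let $\gamma\colon[k]\times[1]\times[m]\to[k]\star[m]$ send $(i,0,j)$ to $i$ and $(i,1,j)$ to $k+1+j$. It induces a square in $s\cE$, natural in $[k]$:
\begin{equation}\label{eq:gamma}
\begin{tikzcd}
C_{[k]\star\bullet}\ar[r,"\gamma^*"]\ar[d]&C^{\Delta^k\times\Delta^1}\ar[d]\\
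C_k\times C\ar[r]&C^{\Delta^k}\times C^{\Delta^k}.
\end{tikzcd}
\end{equation}
Apply $\Hom(A,-)$ and pull both columns back to $C_k$. The left column gives $(\neat Cf)_k$ and the right one gives $(\fat Cf)_k$. We obtain a map $\neat Cf\to\fat Cf$ over $C$.
\end{constr}

\begin{prop}\label{prop:neatfat}
The map $\neat Cf\to\fat Cf$ is an equivalence.
\end{prop}

\begin{proof}
By the Segal condition, $C_{[k]\star\bullet}\to C_k\times C$ is the pullback of $C_{[0]\star\bullet}\to C_0\times C$ along the last vertex of $[k]$. So $\neat Cf\to C$ is a right fibration. By Lemma~\ref{lem:rightfib}, it suffices to show that \eqref{eq:gamma} is a pullback for $k=0$.

Evaluate at $T\in\cE$, write $D=C(T)$, and take fibers over $x\in D_0$. The comparison map to the pullback becomes
\[\{x\}\times_{D_0}D_{[0]\star\bullet}\longrightarrow\{x\}\times_DD^{\Delta^1}.\]
Both sides are left fibrations over $D$, by the Segal condition and \ref{S2} respectively. The map is the identity in degree $0$, so it is an equivalence.
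\end{proof}

\part{Comparison of limits}

\section{Comparison over extensive bases}

In this section, we set up the Grothendieck construction over an extensive base in \S\ref{sec:groth} and compare cones and limits in \S\ref{sec:compare}. We relate the result to the formulation of \cite{MRR2} in \S\ref{sec:models}.

\subsection{The Grothendieck construction}\label{sec:groth}

Let $\cE$ have finite limits, and colimits indexed by a space $X$. Put $\underline X=\colim_X1$. The colimit functor
\[\Sigma_X\colon\Fun(X,\cE)\to\cE_{/\underline X}\]
has a right adjoint, which sends $Z\to\underline X$ to its family of fibers $Z_x$.

\begin{defn}
An $\infty$-category $\cE$ with finite limits is \textbf{extensive} (resp.\ \textbf{$\infty$-extensive}) if $\Sigma_X$ exists and is an equivalence for every small set (resp.\ small space) $X$.
\end{defn}

Until the end of this section, spaces of objects are small, and they are sets unless $\cE$ is $\infty$-extensive. Every enriched $\infty$-category has a presentation with a set of objects \cite[Theorem 5.3.17]{GH}.

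In an extensive $\cE$, an object over $\underline X$ is the colimit of its fibers, and equivalences over $\underline X$ are detected on fibers. Since $T\times Z\to\underline X$ has fibers $T\times Z_x$, the functor $T\times-$ preserves $X$-indexed colimits. In particular $\underline{X\times Y}\simeq\underline X\times\underline Y$.

\begin{ex}\label{ex:ncat}
Every $\infty$-topos is $\infty$-extensive, by descent \cite[\S6.1.3]{HTT}. So is $\Cat_{(\infty,n)}$ for $0\leq n\leq\infty$, modeled by complete Segal $\Theta_n$-spaces \cite{Rez2,Lou}.

Indeed, $\Cat_{(\infty,n)}\subseteq\cP(\Theta_n)$ consists of the objects local for the spine inclusions and for the iterated suspensions of $\Delta^0\amalg_{\Delta^{\{0,2\}}}\Delta^3\amalg_{\Delta^{\{1,3\}}}\Delta^0\to\Delta^0$. Each source or target $K$ of these maps is an iterated pushout of representables along representables, so $\Map(K,\underline X)\simeq X$. For $Z\to\underline X$ in $\cP(\Theta_n)$, the fibers of $\Map(K,Z)\to X$ are the spaces $\Map(K,Z_x)$. Thus $Z$ is local if and only if all $Z_x$ are, and the equivalence $\Sigma_X$ for $\cP(\Theta_n)$ restricts to $\Cat_{(\infty,n)}$.
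\end{ex}

\begin{constr}\label{constr:int}
For $G\colon\Delta_X^\op\to\cE$, let $\Int G\in s\cE$ be its left Kan extension along $\Delta_X^\op\to\Delta^\op$. This functor is a left fibration, so
\[(\Int G)_m\simeq\colim_{\mathbf x\in X^{m+1}}G(\mathbf x).\]
Given an $\cE$-functor $F\colon\cJ\to\cC$ and a weight $W$ on $\cJ$, we write
\[A=\Int W,\qquad J=\Int\cJ,\qquad C=\Int\cC,\qquad f\colon A\to J\to C.\]
A cone $\lambda$ with summit $\ell$ gives maps $W(\mathbf j)\to\cC(\ell,F\mathbf j)\to C_{[0]\star[m]}$, natural in $\mathbf j$. They define a map $A\to C_{[0]\star\bullet}$ over $(\ell,f)\colon A\to C_0\times C$. When $C$ is an internal category, this is an object of $\neat Cf\simeq\fat Cf$, which we call $\lambda^\flat$. This construction needs the displayed colimits to exist, but it does not need extensivity.
\end{constr}

Versions of the next statement for various bases appear in \cite{CFP,Hau,BdB,Ras2,MSV}.

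\begin{prop}\label{prop:groth}
Let $\cE$ be extensive.
\begin{enumerate}
\item The functor $\Int\colon\Fun(\Delta_Y^\op,\cE)\to s\cE_{/\underline Y^{\bullet+1}}$ is an equivalence. Its inverse takes fibers.
\item It identifies $\cE$-categories with space of objects $Y$ with internal categories $J$ with $J_0=\underline Y$.
\item It identifies $[\cJ,\cE]$ with the left fibrations over $\Int\cJ$, compatibly with the functors $T\times-$. Likewise it identifies presheaves with right fibrations.
\end{enumerate}
\end{prop}

\begin{proof}
Taking fibers is right adjoint to $\Int$. In degree $m$, the unit and counit are those of $\Sigma_{Y^{m+1}}$, which proves (1). The conditions in (2) and (3) ask that certain maps over $\underline Y^{m+1}$ be equivalences. The fibers of these maps at $\mathbf j$ are the maps in Definition~\ref{def:cart}. Finally, $T\times-$ preserves the colimits defining $\Int$.
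\end{proof}

\subsection{Comparison of cones and of limits}\label{sec:compare}

\begin{setup}\label{setup}
Let $\cE$ be extensive, $F\colon\cJ\to\cC$ an $\cE$-functor, and $W$ a weight on $\cJ$. Let $X$ be the space of objects of $\cC$, and let $f\colon A\to J\to C$ be as in Construction~\ref{constr:int}.
\end{setup}

\begin{thm}\label{thm:cones}
In Setup~\ref{setup}, the fiber of $(\fat Cf)_k\to\underline X^{k+1}$ at $\mathbf c$ is equivalent to $\Cone^W_F(\mathbf c)$, over $\cC(\mathbf c)$ and naturally in $\mathbf c\in\Delta_X^\op$. For $\mathbf c=(\ell)$, this equivalence matches $\lambda$ with $\lambda^\flat$.

If $\cE$ is also complete and cartesian closed, then $\Int\Cone^W_F\simeq\fat Cf$ as right fibrations over $C$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:neatfat} we may use $\neat Cf$. Put
\[C_{\mathbf c/}=\cC(\mathbf c)\times_{C_k}C_{[k]\star\bullet}\in s\cE_{/C}.\]
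By Proposition~\ref{prop:groth}(1), its fiber at $\mathbf x\in\Delta_X^\op$ is $\cC(\mathbf c,\mathbf x)$, naturally in $\mathbf c$ and $\mathbf x$. So the fiber of $J\times_CC_{\mathbf c/}$ at $\mathbf j$ is the pullback \eqref{eq:homweight}. Hence
\[J\times_CC_{\mathbf c/}\simeq\Int\cC(\mathbf c,F-)\]
over $\cC(\mathbf c)\times J$, naturally in $\mathbf c$.

By definition, a $T$-point of the fiber of $(\neat Cf)_k$ at $\mathbf c$ consists of a map $\sigma\colon T\to\cC(\mathbf c)$ and a point of
\begin{equation}\label{eq:fiber}
\Map_{/\cC(\mathbf c)\times C}(T\times A,\,C_{\mathbf c/})\simeq\Map_{/\cC(\mathbf c)\times J}\bigl(T\times A,\,\Int\cC(\mathbf c,F-)\bigr).
\end{equation}
By Proposition~\ref{prop:groth}(3), the right side is the space of maps of weights $T\times W\to\cC(\mathbf c,F-)$ over $\cC(\mathbf c)\times\cJ$. Such pairs are the $T$-points of $\Cone^W_F(\mathbf c)$. Each step is natural in $T$, $\sigma$ and $\mathbf c$. For $T=1$ and $k=0$, the composite equivalence is the one described in Construction~\ref{constr:int}.

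Under the additional hypothesis, $\fat Cf$ lies in $s\cE$, and Proposition~\ref{prop:groth}(1) gives the last claim.
\end{proof}

\begin{thm}\label{thm:extensive}
In Setup~\ref{setup}, the assignment $\lambda\mapsto\lambda^\flat$ is an equivalence from the space of $W$-weighted cones with summit $\ell$ to the space of objects of $\fat Cf$ over $\ell$. Moreover, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\lambda$ is a limit cone;
\item $\lambda^\flat$ is an internal limit of $f$.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim is the case $\mathbf c=(\ell)$ of Theorem~\ref{thm:cones}, evaluated at $1$. By Lemma~\ref{lem:yoneda}, condition (ii) says that
\[\lambda^\flat_*\colon C_1\times_{C_0}\{\ell\}\to(\fat Cf)_0\]
is an equivalence. This is a map over $C_0=\underline X$. By the naturality in Theorem~\ref{thm:cones}, its fiber at $c$ is \eqref{eq:action}, which is $\lambda_c^*$. Thus (ii) implies (i).

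For the converse we must check that fibers detect this equivalence, since its target lies only in $\hE$. Let $P$ be the source or the target of $\lambda^\flat_*$. Then $P$ sends $X$-indexed colimits in $\cE$ to limits, because representables and the presheaves $\Hom(A,Z)$ do. For $\xi\colon T\to\underline X$ we have $T\simeq\colim_cT_c$. So the fiber of $P(T)\to\Map(T,\underline X)$ at $\xi$ is $\lim_cP_c(T_c)$, where $P_c$ is the fiber of $P$ at $c$. Hence $\lambda^\flat_*$ is an equivalence if every $\lambda_c^*$ is.
\end{proof}

\subsection{The case of $(\infty,n)$-categories}\label{sec:models}

By Example~\ref{ex:ncat}, Theorems~\ref{thm:cones} and~\ref{thm:extensive} apply to $(\infty,n)$-categories for $1\leq n\leq\infty$, presented with either a set or a space of objects. The statement in \cite{MRR2} differs in two ways: the internal weight is an arbitrary map to $J$, and the enriched side is strict. We account for both.

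Let $\cE$ be presentable, cartesian closed and extensive. The left fibrations are the objects of $s\cE_{/J}$ which are local for the maps $T\times\{0\}\to T\times\Delta^m$ over $J$, and it suffices to let $T$ range over a set of generators. So each $p\colon A'\to J$ has a reflection $A'\to\Int\St(p)$ into left fibrations, for a weight $\St(p)$.

\begin{cor}\label{cor:anyp}
Let $g$ be the composite $A'\xrightarrow{p}J\to C$. The objects of $\fat Cg$ over $\ell$ correspond to the $\St(p)$-weighted cones over $F$ with summit $\ell$, and the terminal ones correspond to the limit cones.
\end{cor}

\begin{proof}
Take $W=\St(p)$. The functor $T\times-$ on $s\cE_{/J}$ preserves colimits and the above class of maps. So $T\times A'\to T\times A$ is inverted by mapping into any left fibration over $J$. Formula \eqref{eq:fiber} holds for $A'$ as well as for $A$. For $k=0$, it shows that restriction $\fat Cf\to\fat Cg$ is an equivalence on fibers in degree $0$. This is a map of right fibrations in $s\cE$, so it is an equivalence. Now apply Theorem~\ref{thm:extensive}.
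\end{proof}

Next let $\mathbf V$ be a combinatorial cartesian closed model category with all objects cofibrant, such as the one used in \cite{MRR2}. Its localization $L\colon\mathbf V\to\cE$ preserves finite products, so it can be applied to strict categories, weights and cones.

\begin{prop}\label{prop:strict}
Let $F\colon\cJ\to\cC$ be a strict $\mathbf V$-functor, where $\cC$ has fibrant hom objects. Let $W$ be a projectively cofibrant weight and $\lambda$ a strict $W$-weighted cone with summit $\ell$. Then $L\lambda$ is a limit cone if and only if $\cC(c,\ell)\to[\cJ,\mathbf V](W,\cC(c,F-))$ is a weak equivalence for every $c$.
\end{prop}

\begin{proof}
Let $G$ be an objectwise fibrant weight. Evaluation gives a map
\[L\bigl([\cJ,\mathbf V](W,G)\bigr)\to\Hom_{L\cJ}(LW,LG).\]
For $G=\cC(c,F-)$, its composite with the map in the statement is $(L\lambda)_c^*$. So it suffices to show that it is an equivalence for all cofibrant $W$.

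For $W=u\times\cJ(j,-)$ both sides are $L(G(j)^u)$. On the right this uses the enriched Yoneda lemma, $\Map(T\times L\cJ(j,-),LG)\simeq\Map(T,LG(j))$; see \cite{Hin} or \cite[\S3]{Ber}. Every cofibrant weight is obtained from these by coproducts, pushouts along cofibrations, transfinite composites of cofibrations, and retracts. The left side takes these colimits to limits, because the projective model structure is $\mathbf V$-enriched. So does the right side, because they are objectwise homotopy colimits, and colimits in $[L\cJ,\cE]$ are objectwise by cartesian closedness.
\end{proof}

For finite $n$, Corollary~\ref{cor:anyp} and Proposition~\ref{prop:strict} give \cite[Theorem 7.5.7]{MRR2}, with $\Int$ in place of the coherent nerve and the unstraightening functor used there.

\section{Comparison over monoidal bases}

In this section, $\cV$ is any monoidal $\infty$-category. We choose a universe in which $\cV$ and all spaces of objects are small. We build a cartesian $\infty$-category $\bT$ from $\cV$ in \S\ref{sec:envelope}, compute maps of weights over $\bT$ in \S\ref{sec:words}, and prove the main theorem in \S\ref{sec:main}.

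\subsection{The cartesian envelope}\label{sec:envelope}

Let $\bM$ be the Lawvere theory of monoids, that is, the opposite of the category of finitely generated free monoids. This is an ordinary category with objects $M^k$ for $k\geq0$. A map $M^k\to M^l$ is an $l$-tuple of elements of the free monoid $\Omega_k$ on letters $y_1,\dots,y_k$. The object $M$ is a monoid in $\bM$. Let $\beta\colon\Delta^\op\to\bM$, $[m]\mapsto M^m$, be its bar construction. The following fact is standard; compare \cite{Bgn}.

\begin{lemma}
The functor $[m]\mapsto\cV^m$ extends along $\beta$ to a functor $\bM\to\Cat_\infty$ preserving finite products.
\end{lemma}

\begin{proof}
The free monoid object in spaces on a set $S$ is $\coprod_rS^r$ \cite[Proposition 4.1.1.18]{HA}, so it is the ordinary free monoid. For a monoid object $N$ in spaces, the functor $M^k\mapsto\Map(\Omega_k,N)\simeq N_1^k$ on $\bM$ therefore preserves finite products. The $m$-simplices $(y_1,\dots,y_m)$ of the nerves of the $\Omega_m$ give maps $\Map(\Omega_m,N)\to N_m$, natural in $[m]$ and $N$. They are equivalences by the Segal condition. Apply this degreewise to $\cV$, viewed as a monoid object in complete Segal spaces.
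\end{proof}

\begin{constr}
The \textbf{cartesian envelope} of $\cV$ is the cocartesian fibration $\pi\colon\bT\to\bM$ classified by this extension. There is a pullback square
\begin{equation}\label{eq:envelope}
\begin{tikzcd}
\cV^\otimes\ar[r,"\iota"]\ar[d]&\bT\ar[d,"\pi"]\\
\Delta^\op\ar[r,"\beta"]&\bM.
\end{tikzcd}
\end{equation}
An object of $\bT$ is a list $T=(v_1,\dots,v_k)$. For a word $\omega=y_{i_1}\cdots y_{i_r}$, the cocartesian map over $\omega$ is $T\to\iota(v_\omega)$, where $v_\omega=v_{i_1}\otimes\dots\otimes v_{i_r}$. Composing with these maps gives
\begin{equation}\label{eq:maps}
\coprod_{\omega\in\Omega_k}\Map_\cV(v_\omega,u)\xrightarrow{\ \simeq\ }\Map_\bT(T,\iota u)\qquad(u\in\cV).
\end{equation}
\end{constr}

\begin{lemma}\label{lem:products}
The $\infty$-category $\bT$ has finite products, and $\pi$ preserves them. A finite family of maps $T\to T_i$ lying over a product cone is a product cone if and only if each map is cocartesian. Finite products of cocartesian maps are cocartesian.
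\end{lemma}

\begin{proof}
Let $q_i\colon B\to B_i$ be a product cone in $\bM$. The transport functors $q_{i!}$ give an equivalence of fibers $\bT_B\simeq\prod_i\bT_{B_i}$. So any objects $T_i\in\bT_{B_i}$ receive cocartesian maps from some $T\in\bT_B$. For $S\in\bT$ and $\varphi\colon\pi S\to B$, the space of maps $S\to T$ over $\varphi$ is
\[\Map_{\bT_B}(\varphi_!S,T)\simeq\prod_i\Map_{\bT_{B_i}}((q_i\varphi)_!S,T_i).\]
Hence $T$ is the product of the $T_i$, and the second claim follows from uniqueness of products. The same equivalence shows that a map into a product is cocartesian if and only if its components are. This gives the third claim.
\end{proof}

In particular $\iota$ is lax monoidal in the sense of Remark~\ref{rmk:lax}.

\subsection{Maps of weights}\label{sec:words}

Let $\cJ$ be a $\cV$-category with space of objects $Y$. Then $\cB=\pi\iota\cJ$ is the $\bM$-category $\mathbf j\mapsto\beta([m])$, all of whose hom objects are $M$. For every weight $W$ on $\cJ$, the weight $\pi\iota W$ is
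\[R\colon\mathbf j\mapsto\beta([0]\star[m])=M^{1+m},\]
which encodes the action of $M$ on itself by right multiplication.

Compare Definitions~\ref{def:cart} and~\ref{def:mon} using \eqref{eq:envelope} and Lemma~\ref{lem:products}. This shows that $\iota$ identifies $[\cJ,\cV]$ with the fiber at $R$ of
\begin{equation}\label{eq:pistar}
\pi_*\colon[\iota\cJ,\bT]\to[\cB,\bM].
\end{equation}
The target is an ordinary category. For $\omega\in\Omega_k$, define a map $\varphi_\omega\colon M^k\times R\to R$ in it by
\[\varphi_\omega(\mathbf y,x,t_1,\dots,t_m)=(\omega(\mathbf y)\,x,\,t_1,\dots,t_m).\]

\begin{lemma}\label{lem:words}
If $Y$ is nonempty, then $\omega\mapsto\varphi_\omega$ is a bijection $\Omega_k\to\Map_{[\cB,\bM]}(M^k\times R,R)$.
\end{lemma}

\begin{proof}
Let $\varphi\colon M^k\times R\to R$ be a map of weights. Its component at $j\in Y$ is a word $p_j(\mathbf y,x)$. These words determine $\varphi$, since $\varphi$ lies over $\cB$ and $R(\mathbf j)=R(j_0)\times\cB(\mathbf j)$. For any $j,j'\in Y$, naturality for $(j,j')\to(j')$ says that
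\[p_j(\mathbf y,x)\,t=p_{j'}(\mathbf y,xt)\]
in the free monoid on $\mathbf y,x,t$. Setting $t=1$ shows that all $p_j$ are the same word $p$. Counting the occurrences of $t$ shows that $x$ occurs exactly once in $p$. The left side ends in $t$, so $p$ ends in $x$. Hence $p=\omega(\mathbf y)\,x$ for a unique $\omega\in\Omega_k$.
\end{proof}

For $T=(v_1,\dots,v_k)$, a word $\omega\in\Omega_k$ and a weight $W$, consider the composite
\[\kappa_\omega\colon T\times\iota W\to\iota(v_\omega)\times\iota W\simeq\iota(v_\omega,W)\to\iota(v_\omega\otimes W).\]
It lies over $\varphi_\omega$, and it is objectwise cocartesian by Lemma~\ref{lem:products}.

\begin{prop}\label{prop:weights}
Let $\cJ$ be nonempty and $W,G\in[\cJ,\cV]$. Composition with the maps $\kappa_\omega$ gives an equivalence
\[\coprod_{\omega\in\Omega_k}\Map_{[\cJ,\cV]}(v_\omega\otimes W,G)\xrightarrow{\ \simeq\ }\Map_{[\iota\cJ,\bT]}(T\times\iota W,\iota G).\]
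\end{prop}

\begin{proof}
By Lemma~\ref{lem:words}, the target is the disjoint union over $\omega$ of the spaces of maps lying over $\varphi_\omega$. An objectwise cocartesian transformation is cocartesian for $\Fun(\Delta_Y^\op,\bT)\to\Fun(\Delta_Y^\op,\bM)$ \cite[Proposition 3.1.2.1]{HTT}. It remains cocartesian after slicing over $\iota\cJ$ and $\cB$. So $\kappa_\omega$ is cocartesian for \eqref{eq:pistar}. The maps $T\times\iota W\to\iota G$ over $\varphi_\omega$ are therefore the maps $\iota(v_\omega\otimes W)\to\iota G$ over $\id_R$, and these are the maps in $[\cJ,\cV]$.
\end{proof}

\begin{cor}\label{cor:envelope}
Let $F\colon\cJ\to\cC$ be a $\cV$-functor with $\cJ$ nonempty. A cone $\lambda\colon W\to\cC(\ell,F-)$ is a limit cone if and only if $\iota\lambda$ is one.
\end{cor}

\begin{proof}
By the definition of $\mu$ in \S\ref{sec:mondef}, composition in $\iota\cC$ is the map
\[\iota\cC(c,\ell)\times\iota\cC(\ell,F-)\to\iota\bigl(\cC(c,\ell)\otimes\cC(\ell,F-)\bigr)\xrightarrow{\iota\mu}\iota\cC(c,F-).\]
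The maps $\iota v\times\iota G\to\iota(v\otimes G)$ are natural in $v$ and $G$. So, for $g\colon v_\omega\to\cC(c,\ell)$, the map $(\iota\lambda)_c^*$ sends the composite $T\to\iota v_\omega\to\iota\cC(c,\ell)$ to $\iota(\mu\circ(g\otimes\lambda))\circ\kappa_\omega$, naturally in $g$. Under \eqref{eq:maps} and Proposition~\ref{prop:weights}, this says that
\[(\iota\lambda)_c^*(T)\simeq\coprod_{\omega\in\Omega_k}\lambda^*_{v_\omega,c}.\]
A coproduct of maps of spaces is an equivalence if and only if each summand is. Every $v\in\cV$ occurs as some $v_\omega$, namely for $T=(v)$ and $\omega=y_1$.
\end{proof}

\subsection{The main theorem}\label{sec:main}

Put $\cE_\cV=\cP(\bT)$, and let $\Phi$ be the composite of $\iota$ with the Yoneda embedding. It is lax monoidal.

\begin{thm}\label{thm:monoidal}
Let $F\colon\cJ\to\cC$ be a $\cV$-functor with $\cJ$ nonempty, and let $W$ be a weight on $\cJ$. Let $f\colon\Int\Phi W\to\Int\Phi\cC=C$ be the associated functor of categories internal to $\cE_\cV$.
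\begin{enumerate}
\item The functor $\Int\Phi$ from $[\cJ,\cV]$ to left fibrations over $\Int\Phi\cJ$ is fully faithful.
\item The fiber of $(\fat Cf)_0$ at $c\in\cC$ is the presheaf
\[(v_1,\dots,v_k)\mapsto\coprod_{\omega\in\Omega_k}\Map_{[\cJ,\cV]}(v_\omega\otimes W,\cC(c,F-)).\]
\item The assignment $\lambda\mapsto(\Phi\lambda)^\flat$ is an equivalence from the space of $W$-weighted cones over $F$ to the space of objects of $\fat Cf$.
\item A cone $\lambda$ is a limit cone if and only if $(\Phi\lambda)^\flat$ is an internal limit of $f$.
\end{enumerate}
In particular, $F$ has a $W$-weighted limit if and only if $f$ has an internal limit.
\end{thm}

\begin{proof}
The Yoneda embedding is fully faithful and preserves finite products. Hence, for $G\in[\cJ,\cV]$, the presheaf $\Hom_{\Phi\cJ}(\Phi W,\Phi G)$ on $\cE_\cV$ restricts to $\Hom_{\iota\cJ}(\iota W,\iota G)$ on $\bT$. It is determined by this restriction, because it takes colimits in $\cE_\cV$ to limits.

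The terminal object of $\bT$ is the empty list, and $\Omega_0$ has one element. So Proposition~\ref{prop:weights} for $k=0$ shows that $\Phi$ is fully faithful on weights. As $\cE_\cV$ is $\infty$-extensive, Proposition~\ref{prop:groth} gives (1).

Theorem~\ref{thm:cones} and Proposition~\ref{prop:weights} give (2). The space of objects of $C$ is $\Map(1,\underline X)\simeq X$, since $1$ is representable. So (3) follows by evaluating (2) at the empty list.

By the first paragraph, $(\Phi\lambda)_c^*$ is an equivalence if and only if $(\iota\lambda)_c^*$ is. Now (4) follows from Corollary~\ref{cor:envelope} and Theorem~\ref{thm:extensive}.
\end{proof}

It remains to treat the empty diagram. Its limit is an object $\ell$ such that every $\cC(c,\ell)$ is terminal in $\cV$. Give $\cP(\cV)$ the Day convolution, and let $\cV'$ be the full monoidal subcategory on the representables and the empty presheaf $0$. Let $\Phi'$ be the functor associated with $\cV'$. An object $\ell\in\cC$ is a functor from the unit $\cV'$-category, on which weights are simply objects of $\cV'$.

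\begin{cor}\label{cor:empty}
An object $\ell$ is a limit of the empty diagram in $\cC$ if and only if it is the summit of an internal limit of the diagram $\Int\Phi'0\to\Int\Phi'\cC$ determined by $\ell$.
\end{cor}

\begin{proof}
The spaces $\Map(v\otimes0,\cC(c,\ell))$ are contractible. So there is a unique $0$-weighted cone over $\ell$ with summit $\ell$, and it is a limit cone exactly when every $\cC(c,\ell)$ is terminal. Apply Theorem~\ref{thm:monoidal} to $\cV'$.
\end{proof}

\section{Necessity of the hypotheses}

In this section, we show that the hypotheses of the two comparison theorems cannot be removed. We treat nonemptiness in \S\ref{sec:empty}. We prove a lemma on coproducts in \S\ref{sec:distr} and use it to treat extensivity in \S\ref{sec:converse}.

\subsection{The empty diagram}\label{sec:empty}

\begin{thm}\label{thm:noempty}
Let $\cV$ be the monoidal poset $\{0<e<\top\}$, where $e$ is the unit, $0$ is absorbing, and $\top\otimes\top=\top$. No lax monoidal functor $\Phi$ from $\cV$ to an $\infty$-category $\cE$ with finite products both preserves and reflects all limit cones.

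Consequently, no choice of $\Phi$ with extensive target makes Theorem~\ref{thm:monoidal}(4) true for all $\cJ$, including the empty one.
\end{thm}

\begin{proof}
Suppose that $\Phi$ preserves limit cones, and put $N=\Phi(e)$. Let $\cC$ have objects $a,b$ and
\[\cC(a,a)=e,\qquad\cC(b,a)=0,\qquad\cC(a,b)=\cC(b,b)=\top.\]
Then $b$ is a limit of the empty diagram, so $\Phi(\top)\simeq1$.

Let $\cJ$ have two objects, with endomorphism objects $e$ and with the other hom objects $0$. Weights on $\cJ$ are pairs of elements of $\cV$. Take $W=(e,e)$. Each of the diagrams $F_0=(a,a)$, $F_1=(a,b)$ and $F_2=(b,a)$ has a unique $W$-weighted cone with summit $a$. These are limit cones, since $\cC(c,a)\leq\cC(c,b)$ for all $c$. With $G_r=\cC(a,F_r-)$, we get equivalences
\[N\xrightarrow{\ \simeq\ }\Hom_{\Phi\cJ}(\Phi W,\Phi G_r),\qquad r=0,1,2.\]
They commute with the maps induced by $G_0\to G_1$ and $G_0\to G_2$. Indeed, the relevant diagrams already commute in $\cV^\otimes$, because $\cV^\otimes\to\Delta^\op$ is faithful.

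Now $G_0=(e,e)$, $G_1=(e,\top)$ and $G_2=(\top,e)$. Since $\Phi(\top)\simeq1$, the weight $\Phi G_0$ is the product of $\Phi G_1$ and $\Phi G_2$ in $[\Phi\cJ,\cE]$. Hence the diagonal $N\to N\times N$ is an equivalence. There is also a unit map $1\to N$, so $N\simeq1$.

In the full subcategory of $\cC$ on $a$, the object $a$ is not a limit of the empty diagram, but it becomes one after applying $\Phi$. So $\Phi$ does not reflect limit cones. The last claim follows from Theorem~\ref{thm:extensive}.
\end{proof}

\subsection{Coproducts in distributive $\infty$-categories}\label{sec:distr}

Call $\cE$ \textbf{distributive} if it has finite limits and small coproducts, and each $T\times-$ preserves small coproducts. Then any object $T$ mapping to $\emptyset$ is initial, being a retract of $T\times\emptyset$.

For a family $(U_x)_{x\in X}$ indexed by a set, let $P_x$ be the fiber of $\coprod_yU_y\to\underline X$ at $x$. Let $\eta_x\colon U_x\to P_x$ be the unit of the adjunction for $\Sigma_X$. Part (1) below is classical for ordinary categories \cite{CLW}.

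\begin{lemma}\label{lem:distr}
Let $\cE$ be distributive.
\begin{enumerate}
\item Coproduct inclusions are monomorphisms.
\item If $T$ admits a map to $U_x$, then $\Map(T,\eta_x)$ is an equivalence.
\item If the functor $-\amalg1$ is conservative, then $\Sigma_X$ is fully faithful for every set $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i\colon U\to Z=U\amalg U'$ be the inclusion, and fix $a\colon T\to U$. Using distributivity, define $r\colon T\times Z\to U$ and $m\colon T\times Z\times Z\to Z$ by
\[r(t,z)=\begin{cases}z&z\in U\\a(t)&z\in U',\end{cases}\qquad m(t,z,z')=\begin{cases}ir(t,z)&z'\in U\\z&z'\in U'.\end{cases}\]
On $K=\Map(T,Z)$ they induce a retraction $\rho$ of $i_*\colon\Map(T,U)\to K$ and an operation $m\colon K\times K\to K$. Checking on summands gives homotopies of self-maps of $K$
\[m(z,z)\simeq z,\qquad m(z,ia)\simeq i_*\rho(z),\qquad m(ia,z)\simeq ia.\]
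Let $\alpha\in\pi_n(K,ia)$, with $n\geq1$, be killed by $\rho$. The last two homotopies give $m_*(\alpha,\alpha)=m_*(\alpha,1)\,m_*(1,\alpha)=1$, and the first then gives $\alpha=1$. So $i_*$ is bijective on homotopy groups at $a$. It is injective on components because it has a retraction. As $T$ and $a$ were arbitrary, $i$ is a monomorphism.

(2) The unit is an equivalence for constant families, since $\coprod_XZ\simeq Z\times\underline X$. Suppose first that $T$ maps to every $U_y$. Using maps like $r$, the family $(T\times U_y)_y$ is a retract of the constant family at $T\times\coprod_yU_y$. So its unit $T\times\eta_x$ is an equivalence, and hence so is $\Map(T,\eta_x)$.

In general, replace $U_y$ by $U_y\amalg1$ for all $y\neq x$. The new unit factors as $U_x\to P_x\to P_x'$. The second map is a monomorphism by (1), and $\Map(T,-)$ inverts the composite by the first case. So it inverts $\eta_x$.

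(3) First consider the family $(U,1)$. Write $\eta\colon U\to\overline U$ for its unit at the first index. The projection $i\colon\overline U\to U\amalg1$ is a pullback of $1\to1\amalg1$, so it is a monomorphism. The map $h=\eta\amalg1\colon U\amalg1\to\overline U\amalg1$ has the retraction $s=(i,\mathrm{in}_2)$.

The map $hi\colon\overline U\to\overline U\amalg1$ lies over the first point of $1\amalg1$. By (2), for the family $(\overline U,1)$ and $T=\overline U$, we have $hi\simeq\mathrm{in}_1\circ u$ for some $u\colon\overline U\to\overline U$. Applying $s$ gives $i\simeq iu$, so $u\simeq\id$. Thus $hs\simeq\id$, and $h$ is an equivalence. By conservativity, so is $\eta$.

For an arbitrary family, collapsing the summands other than $U_x$ gives a map $P_x\to\overline{U_x}\simeq U_x$. So (2) applies to both $T=P_x$ and $T=U_x$, and $\eta_x$ is an equivalence.
\end{proof}

\subsection{Extensivity}\label{sec:converse}

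We will only need the comparison for pullbacks in the following categories.

\begin{constr}
Let $\cE$ be distributive. Let $Q=[1]\times[1]$, with least element $\ell$, and let $\Lambda=Q\setminus\{\ell\}$. Let $H=(H_x\colon Q\to\cE)_{x\in X}$ be a family of squares indexed by a set. Order $X\amalg Q$ by placing the discrete set $X$ below $Q$. Call a tuple a \emph{chain} if it is weakly increasing. Define
\[\cC_H(\mathbf z)=\begin{cases}
\emptyset&\text{if $\mathbf z$ is not a chain,}\\
H_{z_0}(q)&\text{if $\mathbf z$ is a chain with $z_0\in X$ whose first entry in $Q$ is $q$,}\\
1&\text{if $\mathbf z$ is a chain contained in $X$ or in $Q$.}
\end{cases}\]
These cases describe a functor from $\Delta^\op_{X\amalg Q}$ to the poset $X\times Q$ with a bottom and a top adjoined. We compose it with the extension of $H$ sending these two elements to $\emptyset$ and $1$. The Segal conditions hold, so $\cC_H$ is an $\cE$-category, functorially in $H$.

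Let $F\colon\cJ\to\cC_H$ be the inclusion of the full subcategory on $\Lambda$. Let $W=\cC_H(\ell,F-)$, which is the terminal weight, and let $\lambda_H$ be the identity of $W$.
\end{constr}

For $c\in Q$, let $H_c(q)$ be $1$ if $c\leq q$ and $\emptyset$ otherwise. These four squares are pullbacks. With this notation, $\cC_H(c,\mathbf q)=H_c(q_0)$ for every object $c$ and every chain $\mathbf q$ in $Q$.

\begin{lemma}\label{lem:test}
The cone $\lambda_H$ is a limit cone if and only if every $H_x$ is a pullback square.
\end{lemma}

\begin{proof}
The functor $\cJ$ has subterminal values, and $T\times W$ is the left Kan extension of the constant functor at $T$ from the subcategory of chains. Hence
\[\Hom_\cJ(W,\cC_H(c,F-))\simeq\lim_{\mathbf j}H_c(j_0)\simeq\lim_\Lambda H_c,\]
where $\mathbf j$ runs over the chains of $\Lambda$. The second equivalence holds because the first-vertex functor from chains to $\Lambda$ is initial. Under it, $(\lambda_H)_c^*$ is the canonical map $H_c(\ell)\to\lim_\Lambda H_c$.
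\end{proof}

\begin{thm}\label{thm:converse}
Let $\cE$ be distributive. Suppose that, for every family $H$, the simplicial object $\Int\cC_H$ is an internal category, and that $\lambda_H$ is a limit cone if and only if $\lambda_H^\flat$ is an internal limit. Then $\cE$ is extensive.
\end{thm}

\begin{proof}
\emph{Step 1: every $\Sigma_X$ is fully faithful.} Let $u\colon U\to U'$ be such that $u\amalg1$ is an equivalence. Let $H'$ be the constant square at $U'$, and let $H$ be obtained from it by putting $U$ at the vertex $\ell$. In each degree, $\Int\cC_H\to\Int\cC_{H'}$ is a finite coproduct of copies of $u$ and of identities, including at least one $\id_1$. So it is an equivalence, and it carries $\lambda_H^\flat$ to $\lambda_{H'}^\flat$.

By Lemma~\ref{lem:test}, $\lambda_{H'}$ is a limit cone. Using the hypothesis in both directions, we find that $\lambda_H$ is a limit cone. So $H$ is a pullback, which means that $u$ is an equivalence. Now apply Lemma~\ref{lem:distr}(3).

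\emph{Step 2: every $\Sigma_X$ preserves pullbacks.} Let $H$ be a family of pullback squares, and put $C=\Int\cC_H$. Then $\lambda_H^\flat$ is terminal. The simplicial object $A=\Int W$ is the copower of $1$ by the nerve of $\Lambda$, so $C^A\simeq C^\Lambda$ by distributivity. Thus, for $T\in\cE$, the Segal space $\fat Cf(T)$ consists of the usual cones over $\Lambda\to C(T)$, and $\lambda_H^\flat$ is the cone given by the square $Q\to C(T)$. That square is therefore a pullback in $C(T)$.

Mapping into this square from each object of $C(T)$ gives a pullback of spaces. Letting $T$ vary, we see that the square
\[q\mapsto C_1\times_{C_0}\{q\},\]
whose maps are given by postcomposition, is a pullback in $\cE$. By Step 1, the fiber of $C_{[0]\star[m]}\to C_m$ at a chain $\mathbf q$ in $Q$ is $\coprod_c\cC_H(c,\mathbf q)=\coprod_cH_c(q_0)$, naturally in $\mathbf q$. So this square is $\coprod_{c\in X\amalg Q}H_c$.

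The partition $X\amalg Q$ makes it a square over $1\amalg1$. By Step 1 again, its fiber at the first point is $\coprod_{x\in X}H_x$, which is therefore a pullback.

\emph{Step 3: every $\Sigma_X$ is essentially surjective.} By Steps 1 and 2, the essential image of $\Sigma_X$ is closed under pullbacks. It contains each projection $Z\times\underline X\to\underline X$, as the image of a constant family. Any $z\colon Z\to\underline X$ is the pullback of
\[Z\times\underline X\xrightarrow{\ z\times\id\ }\underline X\times\underline X\xleftarrow{\ \mathrm{diagonal}\ }\underline X,\]
where the products lie over $\underline X$ by their second projections. So $z$ is in the essential image.
\end{proof}

Together with Theorem~\ref{thm:extensive}, this proves Theorem B.

\begin{thebibliography}{MRR2}

\bibitem[Bgn]{Bgn} J.~E. Bergner, \emph{Simplicial monoids and Segal categories}, Contemp. Math. \textbf{431} (2007).

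\bibitem[Ber]{Ber} J.~D. Berman, \emph{Enriched $\infty$-categories I: enriched presheaves}, arXiv:2008.11323.

\bibitem[BdB]{BdB} P. Boavida de Brito, \emph{Segal objects and the Grothendieck construction}, arXiv:1605.00706.

\bibitem[CLW]{CLW} A. Carboni, S. Lack and R.~F.~C. Walters, \emph{Introduction to extensive and distributive categories}, J. Pure Appl. Algebra \textbf{84} (1993).

\bibitem[cM]{cM} t. clingman and L. Moser, \emph{Bi-initial objects and bi-representations are not so different}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{63} (2022).

\bibitem[CFP]{CFP} T. Cottrell, S. Fujii and J. Power, \emph{Enriched and internal categories: an extensive relationship}, Tbilisi Math. J. \textbf{10} (2017).

\bibitem[GHL]{GHL} A. Gagna, Y. Harpaz and E. Lanari, \emph{Fibrations and lax limits of $(\infty,2)$-categories}, arXiv:2012.04537.

\bibitem[GH]{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015).

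\bibitem[GP]{GP} M. Grandis and R. Par\'e, \emph{Limits in double categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{40} (1999).

\bibitem[Hau]{Hau} R. Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[Hei]{Hei} H. Heine, \emph{The higher algebra of weighted colimits}, arXiv:2406.08925.

\bibitem[Hin]{Hin} V. Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020).

\bibitem[Lou]{Lou} F. Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies \textbf{170}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[MRR1]{MRR1} L. Moser, N. Rasekh and M. Rovelli, \emph{$(\infty,n)$-Limits I: Definition and first consistency results}, arXiv:2312.11101.

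\bibitem[MRR2]{MRR2} L. Moser, N. Rasekh and M. Rovelli, \emph{$(\infty,n)$-Limits II: Comparison across models}, arXiv:2408.04742.

\bibitem[MSV]{MSV} L. Moser, M. Sarazola and P. Verdugo, \emph{Internal Grothendieck construction for enriched categories}, arXiv:2308.14455.

\bibitem[Ras1]{Ras1} N. Rasekh, \emph{Yoneda lemma for simplicial spaces}, arXiv:1711.03160.

\bibitem[Ras2]{Ras2} N. Rasekh, \emph{Yoneda lemma for $\mathcal D$-simplicial spaces}, arXiv:2108.06168.

\bibitem[Rez1]{Rez1} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[Rez2]{Rez2} C. Rezk, \emph{A cartesian presentation of weak $n$-categories}, Geom. Topol. \textbf{14} (2010).

\bibitem[RV]{RV} E. Riehl and D. Verity, \emph{Recognizing quasi-categorical limits and colimits in homotopy coherent nerves}, Appl. Categ. Structures \textbf{28} (2020).

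\bibitem[Rob]{Rob} N. Roby, \emph{Lois polynomes et lois formelles en th\'eorie des modules}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{80} (1963).

\bibitem[Rov]{Rov} M. Rovelli, \emph{Weighted limits in an $(\infty,1)$-category}, arXiv:1902.00805.

\bibitem[Ver]{Ver} D. Verity, \emph{Enriched categories, internal categories and change of base}, Ph.D. thesis, Cambridge, 1992; Repr. Theory Appl. Categ. \textbf{20} (2011).

\end{thebibliography}

\end{document}
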